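# Sharp robust confidence sequences for a vector mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a mean in $\mathbb R^d$ from heavy-tailed, adversarially contaminated data under a covariance bound. We give an estimator computed by convex programming, with an explicit error bound that holds at all sample sizes and all contamination levels simultaneously. When the effective dimension is large but does not dominate the error, we determine the minimax radius up to a factor $1+o(1)$, jointly in the confidence level and the contamination, and our estimator attains it. In Huber's model we obtain a confidence sequence whose radius converges to $\sigma\sqrt{\varepsilon/(1-2\varepsilon)}$. This limit is exactly optimal in every dimension and for every $\varepsilon<1/2$. A one-pass recursion with $O(d^2)$ memory attains the same limit.

## 1. Setting and previous work

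Fix $\sigma>0$ and $1\le\nu\le d$. Let $\mathcal P$ be the class of laws on $\mathbb R^d$ whose covariance satisfies $\Sigma\preceq\sigma^2I$ and $\operatorname{tr}\Sigma\le\nu\sigma^2$. Let $Y_1,Y_2,\dots$ be i.i.d. from $P\in\mathcal P$, with mean $\mu$.

For integers $t>k_+\ge0$ and $k_-\ge0$, put $n=t-k_++k_-$. A **$(k_+,k_-)$-corruption** $X_1,\dots,X_t$ is obtained from $Y_1,\dots,Y_n$ by deleting $k_-$ points, inserting $k_+$ arbitrary points, and reordering. The adversary sees the whole stream and may randomize. The usual strong contamination model is $k_+=k_-=\varepsilon t$.

We also consider i.i.d. observations from $(1-\varepsilon)P+\varepsilon Q$ with $Q$ arbitrary (**Huber's model**), or from a law within total variation distance $\varepsilon$ of $P$ (the **TV model**). A $(1-\alpha)$ confidence sequence is a sequence of sets that contains $\mu$ at all times with probability at least $1-\alpha$. Below, $\ell=\log(1/\alpha)$.

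**Sequential inference.** Wang and Ramdas [1] built the first robust confidence sequence, for $d=1$ in the TV model. They bound its width by $28\sigma\sqrt\varepsilon$ for $\varepsilon\le1/7$, against a lower bound of $\sigma\sqrt\varepsilon$. They pose a multivariate version with usable constants as an open problem. Chugg, Wang and Ramdas [2] developed PAC-Bayesian confidence spheres for vector means.

**Optimal rates.** At a fixed sample size the optimal order is $\sigma\big(\sqrt\varepsilon+\sqrt{(\nu+\ell)/t}\,\big)$ (Lugosi and Mendelson [3]). It is attained in polynomial time [4, 5, 6]. Efficient estimators can have breakdown point $1/2$ [7] and limiting error $O\big(\sigma\sqrt{\varepsilon/(1-2\varepsilon)}\big)$ [8]. These results do not identify the optimal constants.

**Optimal constants.** Without contamination, Catoni [9] obtained the sharp term $\sigma\sqrt{2\ell/t}$ for $d=1$; see also [10]. Lee and Valiant [11] obtained the sharp term $\sigma\sqrt{\nu/t}$ for $\nu\gg\ell^2$.

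Lifting univariate estimators to $\mathbb R^d$ loses Jung's factor $\sqrt{2d/(d+1)}$. Gupta, Hopkins and Price [12] reduced this loss slightly for clean data. They also showed that it is unavoidable in the TV model with infinitely many samples, where the optimal radius is $(1+O(\varepsilon))\,2\sigma\sqrt{\varepsilon d/(d+1)}$.

Sharp constants for heavy-tailed data are also the subject of the recent papers [13, 14], whose full texts I have not been able to consult. I claim no priority for the uncontaminated, fixed-time case.

**What is new.** To my knowledge, the following were not known:

- the minimax radius jointly in confidence and contamination (Theorem 2), and an efficient, anytime-valid estimator attaining it (Theorem 1);
- the exact limiting radius in Huber's model for $d\ge2$, where no Jung factor appears (Theorem 3);
- a one-pass algorithm attaining that radius (Theorem 4).

## 2. The estimator and the main results

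Call a pair $(a,b)$ **admissible** if
$$e^{z-bz^2}\le 1+z+az^2\qquad\text{for all }z\in\mathbb R .$$
This forces $a>1/4$, $b>0$ and $a+b\ge1/2$. Increasing $a$ or $b$ preserves admissibility.

The pair $(1/3,1/6)$ is admissible (Delyon [15]). Indeed, $\log(1+z+z^2/3)-z+z^2/6$ vanishes at $0$ and has derivative $z^3/(9+9z+3z^2)$.

For nonnegative arguments define
$$\Psi(\ell,k_+,k_-)^2=\inf_{(a,b)\text{ admissible}}4(a+b)\Big[\ell+\frac{k_+}{4b}+k_-\log\frac{4a}{4a-1}\Big].$$
Then
$$\sqrt{2\ell+(\sqrt{k_+}+\sqrt{k_-})^2}\ \le\ \Psi(\ell,k_+,k_-)\ \le\ \sqrt{2\ell}+\sqrt{k_+}+\sqrt{k_-}. \tag{1}$$
The lower bound follows from $a+b\ge1/2$, $\log\frac{4a}{4a-1}\ge\frac1{4a}$ and Cauchy–Schwarz. For the upper bound take $4a=4/3+u$ and $4b=2/3+v$. The objective is then at most $(2+u+v)(\ell+k_+/v+k_-/u)$, and we optimize over $u,v>0$.

**One step.** Given a center $c$ and $V>0$, put $x_i=X_i-c$ and solve the concave program
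$$\max_{M\succeq0}\ \sum_{i=1}^t\log(1+x_i^\top Mx_i)-V\operatorname{tr}M. \tag{2}$$
A maximizer exists by coercivity, and the numbers $m_i=x_i^\top Mx_i$ are unique by strict concavity. Set
$$w_i=\frac1{1+m_i},\qquad F(c,V)=c+\frac1n\sum_{i=1}^tw_ix_i .$$
Differentiating (2) in the directions $vv^\top$ and $\pm M$ gives
$$\sum_iw_ix_ix_i^\top\preceq VI,\qquad \sum_iw_im_i=V\operatorname{tr}M. \tag{3}$$
These are unnormalized empirical likelihood weights [16], under the spectral constraint familiar from algorithmic robust statistics [17].

**The estimator.** Given $\beta>0$ and $\rho\in(0,1)$, put $R=\sigma\rho/\sqrt{1-\rho^2}$. Let $c_0$ be the sample mean, $D=n^{-1}\sum_i|X_i-c_0|^2$ and $r_0^2=R^2+D$. Iterate
$$c_{j+1}=F\big(c_j,(n+\beta)(\sigma^2+r_j^2)\big),\qquad r_{j+1}^2=\rho^2(\sigma^2+r_j^2).$$
Thus $r_j^2=R^2+\rho^{2j}D$. Output $\hat\mu=c_j$ at the first $j$ with $r_j\le(1+1/t)R$.

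**Theorem 1 (finite samples, all times).** Fix $\ell,\beta>0$ and $P\in\mathcal P$. With probability at least $1-e^{-\ell}$, the following holds simultaneously for all $t,k_+,k_-$, all $(k_+,k_-)$-corruptions and all $\rho$. If
$$\frac{\sqrt{n+\beta}}{n}\,\Psi\Big(\ell+\frac{2(\nu+1)n}{\beta},\,k_+,\,k_-\Big)\le\rho<1, \tag{4}$$
then
$$|\hat\mu-\mu|\le\Big(1+\frac1t\Big)\frac{\sigma\rho}{\sqrt{1-\rho^2}}.$$

By (1), with $\eta=\beta/n$, one may use the explicit value
$$\rho=\sqrt{\frac{1+\eta}{n}}\Big(\sqrt{k_+}+\sqrt{k_-}+\sqrt{2\ell+4(\nu+1)/\eta}\Big) \tag{5}$$
whenever it is below $1$. For clean data the best $\eta$ gives $\rho=(\sqrt{2\ell}+2\sqrt{\nu+1})/\sqrt n$.

Let $R^*$ be the infimum of the radii that some estimator guarantees with probability $1-\alpha$, for all $P\in\mathcal P$ and all $(k_+,k_-)$-adversaries.

**Theorem 2 (the minimax radius).** Let $\alpha\le1/2$, $\ell=\log(1/\alpha)$ and $k=\ell+k_++k_-$. Along any sequence of problems with $\nu\to\infty$, $\nu/k\to0$ and $k/n\to0$,
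$$R^*=(1+o(1))\,\frac{\sigma\,\Psi(\ell,k_+,k_-)}{\sqrt n},$$
and $\hat\mu$ attains this radius.

The ratios of $\ell$, $k_+$ and $k_-$ are unrestricted, and $\nu$ may grow arbitrarily slowly.

For example, under strong contamination with $\ell\le(3-\log4)\varepsilon t$, Theorem 2 reads
$$R^*\sim\sigma\sqrt\varepsilon\,(1+\sqrt x),\qquad\text{where }x>1\text{ solves }x-1-\log x=\frac{\ell}{\varepsilon t}.$$
To see this, minimize the objective defining $\Psi$ over all $a>1/4$ and $b>0$. The minimizer is $4a=x/(x-1)$, $4b=\sqrt x/(x-1)$. For $x\le4$ it dominates $(1/3,1/6)$, so it is admissible.

**Theorem 3 (confidence sequences).** Let $d\ge1$, $0\le\varepsilon<1/2$ and $0<\alpha<1/2$. In Huber's model there is a $(1-\alpha)$ confidence sequence of balls, with deterministic radii $R_t\in(0,\infty]$, such that:

(a) $R_t\to\sigma\sqrt{\varepsilon/(1-2\varepsilon)}$.

(b) For an absolute constant $C$, we have $R_t\le C\sigma\xi_t$ whenever $\xi_t\le1/C$, where $\xi_t=\sqrt\varepsilon+\sqrt{(\nu+\log(1/\alpha)+\log\log 3t)/t}$.

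(c) If $\varepsilon=0$, then $R_t\le(1+o(1))\,\sigma\sqrt{2\log\log t/t}$, which is the constant in the law of the iterated logarithm.

The limit in (a) is optimal. There is a data distribution under which every $(1-\alpha)$ confidence sequence has, with probability at least $1-2\alpha$, diameter at least $2\sigma\sqrt{\varepsilon/(1-2\varepsilon)}$ at all times.

In the TV model there is a confidence sequence with limiting radius
$$\sigma\sqrt{\frac{\varepsilon}{1-\varepsilon}}\Big(1+\frac1{\sqrt{1-2\varepsilon}}\Big)\le2\sigma\sqrt{\frac{\varepsilon}{1-2\varepsilon}}.$$

By [12], the constant $2$ is optimal as $\varepsilon\to0$ and $\nu\to\infty$. The one-pass result is stated in Section 7.

## 3. A scalar inequality

The key fact is that admissibility survives the weighting $w=1/(1+m)$ with no loss. It does so even when $m$ is multiplied by an exponential random variable, which will let us replace the matrix $M$ by two random vectors.

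**Lemma 1.** Let $(a,b)$ be admissible, let $\gamma=\min\{1,1/(4b)\}$, and let $G$ be exponential with mean $1$. For $z\in\mathbb R$ and $m\ge0$ put
$$y(z,m)=\frac{z-bz^2+\gamma m}{1+m},\qquad H(z,m)=\mathbb E\log(1+z+az^2+\gamma mG).$$
Then
$$y\le\frac1{4b},\qquad H\ge-\log\frac{4a}{4a-1},\qquad y\le H .$$

*Proof.* The number $y$ is a convex combination of $z-bz^2$ and $\gamma$, both at most $1/(4b)$. With $f=1+z+az^2$ we have $H\ge\log f\ge\log(1-\frac1{4a})$. It remains to prove $y\le H$.

Let $h(s)=\mathbb E\log(1+sG)$, so that $H=\log f+h(\gamma m/f)$. Integration by parts gives $h(s)=s\,\mathbb E(1+sG)^{-1}$. Jensen's inequality then gives
$$h(s)e^{h(s)}\ge s. \tag{6}$$

The same identity shows that $s^2h'+h=s$. Write $s=u/(1-u)^2$ with $u\in[0,1)$, and put $h_0(s)=-2\log(1-u)-u$. Then $h_0'(s)=(1-u)^2$, and
$$s-s^2h_0'-h_0=\frac u{1-u}+u+2\log(1-u)\ge0$$
by comparing power series. So $e^{-1/s}(h-h_0)$ is nondecreasing. It tends to $0$ as $s\downarrow0$, hence
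$$h\big(u/(1-u)^2\big)\ge-2\log(1-u)-u. \tag{7}$$

Let $\chi(x)=(\gamma-x)e^x$. This function increases up to $\gamma-1\le0$ and decreases afterwards, and $\chi(0)=\gamma$.

*Case 1: $\chi(y)\le\gamma$.* Admissibility gives $y-\log f\le y-(z-bz^2)=m(\gamma-y)$. Together with (6),
$$(y-\log f)e^y\le m\chi(y)\le\gamma m\le(H-\log f)e^H .$$
The function $(x-\log f)e^x$ is strictly increasing for $x\ge\log f$, and $H\ge\log f$. So $y\le H$.

*Case 2: $\chi(y)>\gamma$.* The shape of $\chi$ forces $\gamma<1$ and $y<0$. It also gives $\chi\ge\gamma$ on $[y,0]$ and $\chi\le\gamma$ on $[0,\infty)$. The derivative of $(\gamma+e^x)(1+\gamma-x)$ is $\chi(x)-\gamma$, so
$$(\gamma+e^x)(1+\gamma-x)\le(1+\gamma)^2\qquad\text{for all }x\ge y. \tag{8}$$

Since $b=1/(4\gamma)$, the definition of $y$ rearranges to
$$\gamma m=\frac{(\gamma-z/2)^2}{\gamma-y}-\gamma .$$
Choose $u\in[0,1)$ with $\gamma m/f=u/(1-u)^2$. We use, in order, (7), the bound $f\ge(1+z/2)^2$, Cauchy–Schwarz, and (8) at $x=y+u$:
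$$\begin{aligned}e^{H+u}&\ge\frac f{(1-u)^2}=\frac f{1-u}+\gamma m\\&\ge\frac{(1+z/2)^2}{1-u}+\frac{(\gamma-z/2)^2}{\gamma-y}-\gamma\\&\ge\frac{(1+\gamma)^2}{1+\gamma-y-u}-\gamma\ \ge\ e^{y+u}.\qquad\blacksquare\end{aligned}$$

## 4. Proof of Theorem 1

By scaling, assume $\sigma=1$.

We use the Gaussian PAC-Bayes argument of Catoni and Giulini [18], in time-uniform form as in [2]. Let $L_n(\theta)$, $\theta\in\mathbb R^p$, be jointly measurable nonnegative supermartingales with $L_0=1$, and let $N\sim\mathcal N(0,\tau^2I)$. Then with probability at least $1-e^{-\ell}$,
$$\mathbb E_N\log L_n(\theta+N)\le\ell+\frac{|\theta|^2}{2\tau^2}\qquad\text{for all }n\text{ and }\theta. \tag{9}$$
Indeed, Ville's inequality gives $\mathbb E_NL_n(N)\le e^\ell$ for all $n$ with this probability. Now apply Jensen's inequality to
$$\mathbb E_NL_n(N)=\mathbb E_N\big[L_n(\theta+N)\,e^{-\langle\theta,N\rangle/\tau^2-|\theta|^2/(2\tau^2)}\big].$$

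Put $Z_i=(Y_i-\mu,1)\in\mathbb R^{d+1}$ and $\ell_n=\ell+2(\nu+1)n/\beta$. Let $\mathbf e_1$ be the first basis vector of $\mathbb R^4$.

**Lemma 2.** With probability at least $1-e^{-\ell}$, for all $n$ and all $4\times(d+1)$ matrices $A$,
$$\sum_{i=1}^n\log|\mathbf e_1+AZ_i|^2\le2nA_{1,d+1}+(n+\beta)\|A\|_F^2+\ell_n .$$

*Proof.* Let $g(A)=\mathbb E|\mathbf e_1+AZ_1|^2$. Since $xe^{1-x}\le1$, the process
$$L_n(A)=e^{n(1-g(A))}\prod_{i\le n}|\mathbf e_1+AZ_i|^2$$
is a supermartingale. Apply (9) with $\tau^2=1/(2\beta)$. Its right side is $\ell+\beta\|A\|_F^2$.

For fixed $Z_i$, the vector $NZ_i$ is an isotropic Gaussian in $\mathbb R^4$. Since $\log|v|^2$ is subharmonic on $\mathbb R^4$,
$$\mathbb E_N\log|\mathbf e_1+(A+N)Z_i|^2\ge\log|\mathbf e_1+AZ_i|^2 .$$
Also $\mathbb EZ_1Z_1^\top\preceq I$ and $\mathbb E|Z_1|^2\le\nu+1$, so
$$\mathbb E_N\,g(A+N)-1\le2A_{1,d+1}+\|A\|_F^2+2(\nu+1)/\beta .$$
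Substituting both bounds into (9) proves the lemma. ∎

From now on we work on the event of Lemma 2. The rest of the proof is deterministic.

**Lemma 3.** Assume (4). If $|c-\mu|\le r$ and $V=(n+\beta)(1+r^2)$, then $|F(c,V)-\mu|\le\rho\sqrt{1+r^2}$.

*Proof.* Let $M$ solve (2). Fix $\theta\in\mathbb R^d$ and an admissible $(a,b)$. For a point $X$, let $y(X)$ and $H(X)$ be the quantities of Lemma 1 at
$$z=\langle\theta,X-c\rangle,\qquad m=(X-c)^\top M(X-c).$$

For $v\in\mathbb R^d$ put $\tilde v=(v,\langle v,\mu-c\rangle)$. Then $\langle\tilde v,Z_i\rangle=\langle v,Y_i-c\rangle$ and $|\tilde v|^2\le(1+r^2)|v|^2$.

Let $u_1,u_2$ be independent $\mathcal N(0,M/2)$ vectors. Apply Lemma 2 to the matrix $A$ with rows
$$\tfrac12\tilde\theta,\qquad\sqrt{a-\tfrac14}\;\tilde\theta,\qquad\sqrt\gamma\,\tilde u_1,\qquad\sqrt\gamma\,\tilde u_2 .$$
For each $i$, the variable $|\mathbf e_1+AZ_i|^2$ has the law of $1+z+az^2+\gamma mG$, with $z$ and $m$ evaluated at $Y_i$. Averaging over $u_1,u_2$ gives
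$$\sum_{i=1}^nH(Y_i)\le n\langle\theta,\mu-c\rangle+V\big(a|\theta|^2+\gamma\operatorname{tr}M\big)+\ell_n .$$

The three bounds of Lemma 1 apply to the inserted, deleted and retained points respectively. They give
$$\sum_{i=1}^ty(X_i)\le\sum_{i=1}^nH(Y_i)+\frac{k_+}{4b}+k_-\log\frac{4a}{4a-1}.$$

Finally, by (3),
$$\sum_{i=1}^ty(X_i)\ge\Big\langle\theta,\sum_iw_ix_i\Big\rangle-bV|\theta|^2+\gamma V\operatorname{tr}M .$$

When we combine the three displays, the terms in $\operatorname{tr}M$ cancel:
$$n\langle\theta,F(c,V)-\mu\rangle\le(a+b)V|\theta|^2+\ell_n+\frac{k_+}{4b}+k_-\log\frac{4a}{4a-1}.$$
Optimizing over $\theta$ and then over $(a,b)$ gives $n|F(c,V)-\mu|\le\sqrt V\,\Psi(\ell_n,k_+,k_-)$. Now use (4). ∎

It remains to check the initial radius. Let $r=|c_0-\mu|$, and suppose that $r^2\ge D$. Then $V=(n+\beta)(1+r^2)\ge\sum_i|X_i-c_0|^2$, so $M=0$ solves (2) and $F(c_0,V)=c_0$. Lemma 3 gives $r^2\le\rho^2(1+r^2)$, that is, $r\le R$.

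In all cases, therefore, $|c_0-\mu|\le r_0$. By Lemma 3 and induction, $|c_j-\mu|\le r_j$ for every $j$. This proves Theorem 1. ∎

**Computation.** The proof uses $M\succeq0$ only through (3), which can be checked directly. Suppose the first relation holds with $(1+\delta)V$ and the second with additive error $\delta$. Then the proof goes through with $\ell+\delta$ in place of $\ell$ and an extra factor $\sqrt{1+\delta}$ on the left of (4).

The ellipsoid method finds such an $M$ in time polynomial in the input length and $\log(1/\delta)$. The number of rounds is $O\big(1+\log(2+tD/R^2)/\log(1/\rho)\big)$.

## 5. Proof of Theorem 2

Again let $\sigma=1$. The function $\Psi^2$ is an infimum of linear functions, so it is upper semicontinuous. It is also monotone and homogeneous of degree one, which makes it lower semicontinuous on $[0,\infty)^3$. Hence it is continuous. By (1), $k\le\Psi^2\le4k$.

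For the upper bound, apply Theorem 1 with $\beta=n\sqrt{\nu/k}$ and equality in (4). Then $\beta=o(n)$ and $\ell_n-\ell=o(k)$. So $\rho=(1+o(1))\Psi(\ell,k_+,k_-)/\sqrt n$, which tends to $0$.

For the lower bound, we first show that $\Psi$ is attained by a one-dimensional extremal problem. We then place copies of a near-optimal solution on many coordinate axes. The simplex geometry is as in [12].

### 5.1 Duality

For finitely supported nonnegative measures on $\mathbb R$, let $|q|$ denote total mass, and put
$$\mathrm{KL}(q,p)=\sum_z\Big(q(z)\log\frac{q(z)}{p(z)}-q(z)+p(z)\Big).$$
We consider quadruples $(p,q_0,q_+,q_-)$ of such measures. They describe the true law and the retained, inserted and deleted points. Write $q=q_0+q_+$.

**Lemma 4.** For any $\ell,k_+,k_-\ge0$, let $\Delta^*$ be the supremum of $\Delta=\int z\,d(q-p)$ subject to
$$\mathrm{KL}(q_0+q_-,p)\le\ell,\qquad|q_\pm|\le k_\pm,\qquad\int z^2dp\le1,\qquad\int z^2dq\le1 .$$
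Then $\Delta^*\ge\Psi(\ell,k_+,k_-)$.

*Proof.* Whenever $k_\pm=0$, omit $q_\pm$ and its constraint.

If $\ell=0$, take $q_0=0$, $q_+=k_+\delta_{1/\sqrt{k_+}}$ and $p=q_-=k_-\delta_{-1/\sqrt{k_-}}$. Then $\Delta=\sqrt{k_+}+\sqrt{k_-}$, which equals $\Psi$ by (1).

Now let $\ell>0$, and assume $\Delta^*<\infty$. The program is convex, and the zero quadruple is strictly feasible. So there are Lagrange multipliers $\lambda,\lambda_\pm,\lambda_p,\lambda_q\ge0$ with no duality gap. Since all the functionals are homogeneous of degree one, this means
$$\Delta^*=\lambda\ell+\lambda_+k_++\lambda_-k_-+\lambda_p+\lambda_q ,$$
and every quadruple with finite KL term satisfies
$$\Delta\le\lambda\,\mathrm{KL}(q_0+q_-,p)+\lambda_+|q_+|+\lambda_-|q_-|+\lambda_p\!\int z^2dp+\lambda_q\!\int z^2dq .$$
We test this inequality on three families, with the unlisted measures equal to zero.

- Take $p=\delta_z$ and $q_0=s\delta_z$. Then $s(z-\lambda_qz^2)-\lambda(s\log s-s+1)\le z+\lambda_pz^2$. Small $z>0$ and large $s$ force $\lambda>0$. Maximizing over $s$ and replacing $z$ by $\lambda z$ shows that $(a,b)=(\lambda\lambda_p,\lambda\lambda_q)$ is admissible.
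- Take $q_+=\delta_z$. Maximizing over $z$ gives $\lambda_+\ge\lambda/(4b)$.
- Take $p=\delta_z$ and $q_-=s\delta_z$. Optimizing over $s$ and $z$ gives $e^{-\lambda_-/\lambda}\le1-\frac1{4a}$.

Therefore
$$\Delta^*\ge\lambda\Big[\ell+\frac{k_+}{4b}+k_-\log\frac{4a}{4a-1}\Big]+\frac{a+b}\lambda\ge\Psi(\ell,k_+,k_-).\qquad\blacksquare$$

### 5.2 The hard instances

It suffices to treat subsequences along which $(\ell,k_+,k_-)/k$ converges, say to $(\ell^*,k_+^*,k_-^*)$. Let $\Psi^*$ be the value of $\Psi$ at this limit.

Fix $\delta\in(0,1/2)$ and an integer $J\ge4/\delta^2$. Eventually $J\le\nu\le d$. Take a near-optimal quadruple from Lemma 4 at the limit point, and multiply it by $1-\delta$. Then $\Delta\ge(1-\delta)^2\Psi^*$, and every constraint holds with its right side multiplied by $1-\delta$. We may discard atoms at $0$.

For a measure $\omega$ and $j\le J$, define a law $P_j[\omega]$ on $\mathbb R^d$ by placing

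- mass $k\,\omega(z)/n$ at $z\sqrt{n/k}\,\mathbf e_j$;
- mass $k\,q(z)/n$ at $z\sqrt{n/k}\,\mathbf e_i$, for each $i\le J$ with $i\ne j$;
- the remaining mass, which tends to $1$, at the origin.

Put $P_j=P_j[p]$, $P_j'=P_j[q_0+q_-]$ and $Q=P_j[q]$. The law $Q$ does not depend on $j$.

The second moment matrix of $P_j$ is diagonal, with at most $J$ nonzero entries, each at most $1$. So $P_j\in\mathcal P$. Its mean is $\mu_j=\mu(Q)-\Delta_n\mathbf e_j$, where $\Delta_n=\Delta\sqrt{k/n}$.

Any $s$ of the points $\mu_j$ have mean squared distance at least $(1-1/s)\Delta_n^2$ from every point of $\mathbb R^d$. So a ball of radius $\sqrt{1-\delta}\,\Delta_n$ contains at most $1/\delta$ of them.

Fix any estimator. Draw a sample from $Q^n$, list its nonzero points, pad with zeros or truncate to length $t$, and apply the estimator. For some $j$, the output is within $\sqrt{1-\delta}\,\Delta_n$ of $\mu_j$ with probability at most $1/(J\delta)\le\delta/4$. Fix this $j$.

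**The adversary.** It treats the $n$ clean points independently, as follows.

- A point $z\sqrt{n/k}\,\mathbf e_j$ is moved to the origin with probability $q_-(z)/(q_0+q_-)(z)$, where $0/0=0$.
- A point at the origin is moved to $z\sqrt{n/k}\,\mathbf e_j$ with probability $k\,q_+(z)/\big(nP_j'(\{0\})\big)$.

This kernel maps $P_j'$ to $Q$. The adversary then lists the nonzero points and pads as above.

Let $N_-$ and $N_+$ count the two kinds of moves. Suppose $N_\pm\le k_\pm$ and at most $t$ points are nonzero after the moves. Then the list shares at least $\min(t-N_+,n-N_-)\ge t-k_+$ points with the clean sample, so it is a legal corruption. Otherwise the adversary outputs any legal corruption.

Let $E$ be the event that these conditions hold and the estimator misses $\mu_j$ by more than $\sqrt{1-\delta}\,\Delta_n$.

First draw the clean sample from $P_j'$. Then $N_\pm$ is binomial with mean $k|q_\pm|\le(1-\delta)kk_\pm^*$, and the expected number of nonzero points is $O(k)=o(t)$. So the conditions hold with probability tending to $1$. Hence $E$ eventually has probability at least $1-\delta/2$.

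Now let $\pi$ be the probability of $E$ when the clean sample is drawn from $P_j$. If $\ell^*=0$, then $P_j=P_j'$ and $\pi>1/2\ge\alpha$. If $\ell^*>0$, then
$$n\,\mathrm{KL}(P_j',P_j)=k\,\mathrm{KL}(q_0+q_-,p)+O(k^2/n)\le(1-\delta+o(1))\,\ell .$$
The data processing inequality gives
$$(1-\delta/2)\log(1/\pi)\le(1-\delta+o(1))\,\ell+\log2 .$$
Since $\ell\to\infty$ in this case, again $\pi>\alpha$ eventually.

Thus $R^*\ge(1-\delta)^{5/2}\Psi^*\sqrt{k/n}$ eventually. Let $\delta\to0$, and use $\Psi(\ell,k_+,k_-)/\sqrt k\to\Psi^*$. ∎

## 6. Proof of Theorem 3

Generate the stream with independent coins of bias $\varepsilon$. Each observation is either an outlier or the next unused $Y_i$. Let $K_t$ count the outliers up to time $t$.

For each integer $j\ge1$, the process $\exp\big(K_t/j-\varepsilon t(e^{1/j}-1)\big)$ is a supermartingale. By Ville's inequality and a union bound, with probability at least $1-\alpha/2$, for all $t$,
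$$K_t\le k_t:=\Big\lfloor\min_{j\ge1}\Big\{\Big(1+\frac1j\Big)\varepsilon t+j\log\frac{2j(j+1)}\alpha\Big\}\Big\rfloor .$$
We have $k_t/t\to\varepsilon$ and $k_t\le2\varepsilon t+\log(4/\alpha)$. On this event, if $k_t<t$, the first $t$ observations contain $Y_1,\dots,Y_{t-k_t}$. So they form a $(k_t,0)$-corruption with $n=t-k_t$.

Let $\pi_j\propto1/(j\log^2(j+1))$ be a probability distribution on $j\ge1$. Apply Theorem 1 for every $j$, with $\beta=2^j$ and $\ell=\log(2/(\alpha\pi_j))$. The total failure probability is at most $\alpha/2$. At time $t$, use the $j$ that minimizes (5). Report $\mathbb R^d$ if $k_t\ge t$ or $\rho\ge1$. This is a $(1-\alpha)$ confidence sequence with deterministic radii.

For (a), the choice $\beta\asymp\sqrt t$ and the bound $\rho^2\ge k_t/n$ show that $\rho^2\to\varepsilon/(1-\varepsilon)$. Hence $\rho^2/(1-\rho^2)\to\varepsilon/(1-2\varepsilon)$.

For (b), take $\beta\in[n,2n]$ in (5), and note that $n\ge t/2$ when $\xi_t$ is small.

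For (c), take $\beta\asymp t/\sqrt{\log\log t}$. Then $k_t$ is bounded, $\eta\to0$, $\ell\sim\log\log t$ and $1/\eta=o(\ell)$.

**Optimality.** For $\varepsilon>0$, let $v$ be a vector of length $\sigma(1-\varepsilon)/\sqrt{\varepsilon(1-2\varepsilon)}$, and put
$$P_\pm=\frac{(1-2\varepsilon)\delta_0+\varepsilon\delta_{\pm v}}{1-\varepsilon}.$$
Both laws lie in $\mathcal P$, and their means are $2\sigma\sqrt{\varepsilon/(1-2\varepsilon)}$ apart. The law $(1-2\varepsilon)\delta_0+\varepsilon\delta_v+\varepsilon\delta_{-v}$ is a Huber contamination of each. Under it, any valid confidence sequence contains both means at all times with probability at least $1-2\alpha$.

**The TV model.** Let $Q$ be the data law, and let $P'$ be $P\wedge Q$ normalized to mass one. Then $(1-\varepsilon)P'\le Q$, so $Q$ is a Huber contamination of $P'$.

Also $dP'/dP\le1/(1-\varepsilon)$. Hence $\operatorname{Cov}(P')\preceq\Sigma/(1-\varepsilon)$, and Cauchy–Schwarz gives $|\mu(P')-\mu|\le\sigma\sqrt{\varepsilon/(1-\varepsilon)}$. Apply the construction above with $\sigma/\sqrt{1-\varepsilon}$ in place of $\sigma$, and add this bias to the radius. ∎

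## 7. One pass, with no optimization

The matrix $M$ in (2) can be replaced by the inverse of the unspent covariance budget. This uses the barrier idea of Batson, Spielman and Srivastava [19].

Fix a center $c$ with $|c-\mu|\le r$, and parameters $\eta\in(0,1]$ and $b\ge1/6$. In this section put
$$n=(1-\varepsilon)t,\qquad\delta=(1-\varepsilon)(1+\eta),\qquad\gamma=\min\{1,\tfrac1{4b}\},\qquad K=1+\tfrac1{\gamma\eta}.$$
Let $x_i=(X_i-c)/\sqrt{\sigma^2+r^2}$. Starting from $B_0=\eta nI$, compute
$$B_i'=B_{i-1}+\delta I,\qquad w_i=\frac1{1+Kx_i^\top(B_i')^{-1}x_i},\qquad B_i=B_i'-w_ix_ix_i^\top .$$
Output $c'=c+n^{-1}\sum_{i\le t}w_i(X_i-c)$. This takes one linear solve per observation and $O(d^2)$ memory.

**Theorem 4.** In Huber's model, with probability at least $1-e^{-\ell}$, we have $|c'-\mu|^2\le\rho^2(\sigma^2+r^2)$, where
$$\rho^2=\frac{(1+4\eta)(\frac43+4b)}{n}\Big[\ell+\varepsilon t\big(e^{1/(4b)}-1\big)+\frac\nu\eta\log\frac{23}\eta\Big].$$

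To obtain a confidence sequence, start from the first finite ball of Theorem 3 at error level $\alpha/2$. Run the recursion on successive fresh blocks of length $2^j$, with $\eta=1/j$, $b=j$ and $\ell=\log(2j(j+1)/\alpha)$. Update $(c,r)$ after each block. Then $\rho^2\to\varepsilon/(1-\varepsilon)<1$, so the radii converge to the optimal value $\sigma\sqrt{\varepsilon/(1-2\varepsilon)}$.

*Proof.* Write
$$M_i=K(B_i')^{-1},\qquad m_i=x_i^\top M_ix_i,\qquad v_i=\eta n+i\delta,\qquad C=\sum_{i\le t}w_ix_ix_i^\top .$$
Let $\bar x$ and $S$ be the mean and second moment matrix of $x_i$ under $P$. Then $S\preceq I$ and $\operatorname{tr}S\le\nu$.

Since $w_ix_i^\top(B_i')^{-1}x_i=w_im_i/K<1$, induction gives $0\prec B_i\preceq B_i'\preceq v_iI$. In particular $C=v_tI-B_t\preceq v_tI$, where $v_t=(1+2\eta)n$.

*A deterministic bound.* Let $\Phi_i=\log\det(B_i/v_i)$, so that $\Phi_0=0$ and $\Phi_t\le-\operatorname{tr}C/v_t$. Passing from $B_{i-1}/v_{i-1}$ to $B_i'/v_i$ raises the log-determinant by
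$$\int_0^\delta\operatorname{tr}\big[(B_{i-1}+sI)^{-1}-(v_{i-1}+s)^{-1}I\big]\,ds\ \ge\ \delta\operatorname{tr}\big[(B_i')^{-1}-v_i^{-1}I\big]\ \ge\ \frac\delta K\operatorname{tr}(SM_i)-\frac{\delta\nu}{v_i}.$$
The first inequality holds because the integrand is nonincreasing. The second holds because the matrix in brackets is positive semidefinite and $S\preceq I$.

The rank-one update then changes the log-determinant by $\log(1-w_im_i/K)\ge-w_im_i/(K-1)$.

Sum over $i$ and multiply by $\gamma(K-1)=1/\eta$. Using $\sum_i\delta/v_i\le\log(3/\eta)$ and $(K-1)\delta/K\ge1-\varepsilon$, we get
$$\gamma\sum_i\big[w_im_i-(1-\varepsilon)\operatorname{tr}(SM_i)\big]\ge\frac1\eta\Big[\frac{\operatorname{tr}C}{v_t}-\nu\log\frac3\eta\Big]. \tag{10}$$

*A supermartingale.* Lemma 1 with $a=1/3$ and Jensen's inequality give $e^y\le1+z+z^2/3+\gamma m$. Also $e^y\le e^{1/(4b)}$. Put $y_i=y(\langle\theta,x_i\rangle,m_i)$. Since $M_i$ is predictable, the conditional mean of $e^{y_i}$ is at most $e^{\psi_i}$, where
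$$\psi_i=(1-\varepsilon)\Big[\langle\theta,\bar x\rangle+\tfrac13\theta^\top S\theta+\gamma\operatorname{tr}(SM_i)\Big]+\varepsilon\big(e^{1/(4b)}-1\big).$$
So $L_j(\theta)=\exp\sum_{i\le j}(y_i-\psi_i)$ is a supermartingale. With $W=\sum_iw_ix_i-n\bar x$, inequality (10) gives
$$\log L_t(\theta)\ge\langle\theta,W\rangle-\theta^\top\Big(bC+\frac n3S\Big)\theta+\frac{\operatorname{tr}C}{\eta v_t}-\frac\nu\eta\log\frac3\eta-\varepsilon t\big(e^{1/(4b)}-1\big).$$

Apply (9) with $\tau^2=1/(b\eta v_t)$. Gaussian averaging lowers the right side by
$$\tau^2\operatorname{tr}\Big(bC+\frac n3S\Big)\le\frac{\operatorname{tr}C}{\eta v_t}+\frac{2\nu}\eta ,$$
so the terms in $\operatorname{tr}C$ cancel. Hence, for all $\theta$,
$$\langle\theta,W\rangle\le\Big[bv_t\Big(1+\frac\eta2\Big)+\frac n3\Big]|\theta|^2+\ell+\varepsilon t\big(e^{1/(4b)}-1\big)+\frac\nu\eta\log\frac{23}\eta .$$
The coefficient of $|\theta|^2$ is at most $(1+4\eta)(b+\frac13)n$. Optimize over $\theta$, and use $c'-\mu=\sqrt{\sigma^2+r^2}\,W/n$. ∎

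## 8. What remains open

As in [1], the moment bounds are assumed known. Theorem 2 does not cover $\nu\gtrsim k$, where our bound is not sharp: for clean data our coefficient of $\sigma\sqrt{\nu/n}$ is $2$, against the Gaussian value $1$. In a fixed dimension the upper bound of Theorem 2 still holds, but its lower bound needs $\nu\to\infty$. The exact joint dependence on confidence and contamination in a fixed dimension is not determined here.
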